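\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbf C}
\newcommand{\B}{\mathrm B}
\newcommand{\frb}{\mathfrak b}
\newcommand{\hW}{\widehat W_p}
\newcommand{\bd}{\partial_\omega}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\newcommand{\STEP}[2]{\smallskip\noindent\textit{STEP~#1} (#2):\ }
\newcommand{\topic}[2]{\smallskip\noindent(#1) \textit{#2:}\ }

\begin{document}

\title[Isoperimetry in planar percolation]
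{A short proof of the isoperimetric limit theorems\\
for two-dimensional percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biskup, Louidor, Procaccia and Rosenthal found the asymptotics of the anchored
isoperimetric profile and of a modified Cheeger constant in supercritical bond
percolation on $\Z^2$. They also showed that the optimal sets approach a Wulff
shape in the Hausdorff metric. We give a short proof of all these statements,
with the same norm. A compactness argument for dual first-passage percolation
reduces them to Minkowski's inequality for two planar convex bodies. No
concentration of passage times, chemical-distance bound or renormalization
is needed.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Motivation}
An isoperimetric problem asks how little boundary a set of a given size can
have, and which sets do best. On a graph, the first question bears on spectral
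gaps, mixing times and heat-kernel decay. The second is meaningful when the
graph sits in Euclidean space, as percolation clusters do.

Let each edge $e$ of $\Z^2$ be open ($\omega(e)=1$) with probability $p$ and
closed ($\omega(e)=0$) otherwise, independently. Throughout, $p$ exceeds the
critical value $1/2$. Almost surely there is then exactly one infinite open
cluster $\C^\infty$, and $\theta_p:=\PP(0\in\C^\infty)>0$; see
Grimmett~\cite{Grimmett}. Let $\C^n$ be the largest component of the
restriction of $\omega$ to $[-n,n]^2$. For $U\subset\Z^2$, let $\bd U$ be the
set of open edges with exactly one endpoint in $U$. Call $U$ \emph{connected}
if any two of its vertices are joined by an open path in $U$. The
\emph{anchored isoperimetric profile} and the \emph{modified Cheeger constant}
are
\begin{align}
\Phi_{\C^\infty,0}(n)&:=\min\bigl\{|\bd U|/|U|\colon
  0\in U\subset\C^\infty,\ U\text{ connected},\ |U|\le n\bigr\},
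  \label{E:profile}\\
\widetilde\Phi_{\C^n}&:=\min\bigl\{|\bd U|/|U|\colon
  U\subset\C^n,\ 0<|U|\le\tfrac12|\C^n|\bigr\}.\label{E:Cheeger}
\end{align}

Prompted by a conjecture of Benjamini, Biskup, Louidor, Procaccia and
Rosenthal~\cite{BLPR} determined the asymptotics of both quantities and the
limit shape of their minimizers. Gold~\cite{Gold2} adapted their method to the
Cheeger constant that counts only edges inside the box. A second approach,
through renormalization and sets of finite perimeter, was developed by
Gold~\cite{Gold3} in dimensions $d\ge3$ and by Dembin~\cite{Dembin} for the
profile in all $d\ge2$. It gives convergence of the minimizers in the $L^1$
sense. Both approaches are long. The purpose of this paper is to derive the
main theorems of \cite{BLPR} in a few pages from textbook facts.

\subsection{Results}
Let $\beta_p$ be the boundary norm of \cite{BLPR}; it is constructed from
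scratch in Theorem~\ref{T:norm}. Write $\len_{\beta_p}(\lambda)$ for the length
of a curve $\lambda$ in this norm, and set
\begin{gather}
\varphi_p:=\inf\bigl\{\len_{\beta_p}(\lambda)\colon
  \lambda\text{ is a Jordan curve enclosing area }1\bigr\},\label{E:phi}\\
W_p:=\bigl\{x\in\R^2\colon x\cdot v\le\beta_p(v)\text{ for all }v\in\R^2\bigr\},
\qquad \hW:=W_p/\sqrt{\Leb(W_p)}.
\end{gather}
The next two statements comprise Theorems 1.2, 1.4 and 1.6--1.8 of \cite{BLPR}.
Claims about \eqref{E:profile} are made on the event $\{0\in\C^\infty\}$.

\begin{theorem}[Limit values]\label{T:value}
Let $p>1/2$. Then $\varphi_p=2\sqrt{\Leb(W_p)}\in(0,\infty)$ and, almost
surely,
\[
\lim_{n\to\infty}n^{1/2}\,\Phi_{\C^\infty,0}(n)=\theta_p^{-1/2}\varphi_p
\qquad\text{and}\qquad
\lim_{n\to\infty}n\,\widetilde\Phi_{\C^n}=\frac1{\sqrt2}\,\theta_p^{-1}\varphi_p .
\]
\end{theorem}

\begin{theorem}[Limit shapes]\label{T:shape}
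Let $p>1/2$. Almost surely, the following hold as $n\to\infty$.
\begin{enumerate}
\item Uniformly over the minimizers $U$ of \eqref{E:profile},
\[
\frac{|U|}{n}\to1\qquad\text{and}\qquad
\inf_{\xi\in\R^2}\dH\bigl(n^{-1/2}U,\ \xi+\theta_p^{-1/2}\hW\bigr)\to0 .
\]
\item Uniformly over the minimizers $U$ of \eqref{E:Cheeger},
\[
\frac{|U|}{2\theta_pn^2}\to1\qquad\text{and}\qquad
\inf_{\xi\in\R^2}\dH\bigl(n^{-1}U,\ \xi+\sqrt2\,\hW\bigr)\to0 .
\]
For large $n$, all of these minimizers are connected.
\end{enumerate}
\end{theorem}

\subsection{Discussion and earlier work}
We describe the argument and the origin of its parts.

\topic{1}{The idea}
Pass to a Hausdorff limit $A$ of the rescaled minimizers. Their size is bounded
from above in terms of the area of $A$. Their boundary is bounded from below in
terms of the perimeter of the convex hull of $A$. The second bound uses a
\emph{bounded} number of passage times, so a law of large numbers suffices. The
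first concerns one fixed set, so the ergodic theorem suffices. Comparison with
an explicit competitor then forces equality in Minkowski's inequality. This
gives the limit value, the volume and the shape together, in the single chain
\eqref{E:chain}.

\topic{2}{What is no longer needed}
In \cite{BLPR}, boundary circuits are approximated by simple polygons at a
mesoscopic scale. This requires concentration for the right-boundary distance,
which rests on the Antal--Pisztora theorem, a penalized distance and Kesten's
martingale inequality. That proof also uses bounds on the lengths of circuits,
large deviations for the density of $\C^\infty$, and a Bonnesen-type stability
theorem for the Wulff problem. None of these is used here, and no result of
\cite{BLPR,Dembin,Gold2,Gold3} is assumed. We do not recover the tail estimates
proved in those papers, and our method is confined to the plane.

\topic{3}{Sources of the ideas}
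The use of dual passage times to study random cuts goes back to Grimmett and
Kesten~\cite{GK}. The closest precursor of Section~\ref{S:convex} is
Garet~\cite{Garet}, who found the minimal cut between a large dilate of a
\emph{fixed} convex set and infinity. He joined short dual paths along a
polygon and compared a circuit with a convex set inside it, as we do. Convex
hulls also appear in the Wulff construction of Alexander, Chayes and
Chayes~\cite{ACC}. Braides and Piatnitski~\cite{BP} obtained a first-passage
surface tension for dilute spin systems by $\Gamma$-convergence, and our two
key propositions follow the usual pattern of that theory. Yao~\cite{Yao}
observed, for site percolation on the triangular lattice, that the boundary
norm is a first-passage time constant. Proposition~\ref{P:compare} is a
square-lattice version of that observation. These results are credited for
their ideas; none is invoked in the proofs.

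\subsection{Outline}
Section~\ref{S:norm} constructs $\beta_p$ and contains all of the probability.
Section~\ref{S:convex} compares lattice sets with subsets of the plane, and
Section~\ref{S:main} proves the two theorems.

\subsection{General notation}
We write $\|\cdot\|$ for the $\ell^\infty$-norm and $\B(r):=[-r,r]^2$. Diameters
and the Hausdorff distance $\dH$ refer to this norm. The convex hull of $A$ is
$\conv A$, and a \emph{convex body} is a compact convex set with non-empty
interior. Paths are drawn in the plane with straight edges. The scale $R$ is a
real number.

\section{The Boundary Norm}\label{S:norm}

\subsection{Passage times and right-most paths}
Give each edge of the dual lattice $\Z^2_\star:=\Z^2+(\frac12,\frac12)$ the
\emph{cost} $\omega(e)$, where $e$ is the edge it crosses. For $x\in\R^2$ put
$x^\star:=(\lfloor x_1\rfloor+\frac12,\lfloor x_2\rfloor+\frac12)$. Let $T(x,y)$
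be the least total cost of a dual path from $x^\star$ to $y^\star$. Since costs
are integers, some self-avoiding path attains it; we call such a path a
\emph{geodesic}. The function $T$ is a pseudometric on $\R^2$, and
\begin{equation}\label{E:Lip}
T(x,y)\le2\|x-y\|+2 .
\end{equation}

The norm of \cite{BLPR} comes from a different quantity, which we recall only
in order to identify it with ours. Let $\gamma=(x_0,\dots,x_m)$ be a path in
$\Z^2$ with $x_0\ne x_m$. For $0<i<m$, its right-boundary edges at $x_i$ are the
oriented edges out of $x_i$ that come, counterclockwise, strictly after
$(x_i,x_{i-1})$ and strictly before $(x_i,x_{i+1})$. (There are three if
$x_{i+1}=x_{i-1}$.) Together they form the set $\partial^+\gamma$, and
$\frb(\gamma)$ is the number of open oriented edges in this set. The path is
\emph{right-most} if it repeats no oriented edge and uses no edge of
$\partial^+\gamma$ in either direction. For distinct $x,y\in\C^\infty$, let
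$b(x,y)$ be the infimum of $\frb(\gamma)$ over open right-most paths from $x$
to $y$, and let $b(x,x):=0$. Finally, $[x]$ is a vertex of $\C^\infty$ nearest
to $x\in\R^2$, with ties broken in any way.

\begin{theorem}[The boundary norm]\label{T:norm}
There are $c>0$ and a deterministic norm $\beta_p\ge c\|\cdot\|$, invariant
under the symmetries of the square $\B(1)$, such that almost surely:
\begin{enumerate}
\item For some $M=M(\omega)<\infty$,
\begin{equation}\label{E:lower}
T(x,y)\ge c\|x-y\|-M\log(2+\|x\|),\qquad x,y\in\R^2 .
\end{equation}
\item As $R\to\infty$,
\begin{equation}\label{E:LLN}
\sup_{x,y\in\B(R)}\bigl|T(x,y)-\beta_p(y-x)\bigr|=o(R).
\end{equation}
\item $b([0],[nx])/n\to\beta_p(x)$ as $n\to\infty$, uniformly for $x$ in
bounded sets.
\end{enumerate}
\end{theorem}

The limit in (3) is the definition of $\beta_p$ in \cite{BLPR}. It will follow
from (2) and a pathwise bound.

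\begin{proposition}\label{P:compare}
Almost surely, $|b(x,y)-T(x,y)|\le4$ for all $x,y\in\C^\infty$.
\end{proposition}

\subsection{Percolation inputs}
We use four classical facts.

\topic{a}{Exponential decay}
In bond percolation on $\Z^2$ with parameter below $1/2$, the probability that
$x$ and $y$ are joined by an open path is at most $Ce^{-a\|x-y\|}$, for some
$a,C>0$. See Kesten~\cite{Kesten} or \cite[Theorems 5.4 and 11.11]{Grimmett}.

\topic{b}{Subadditivity}
For $v\in\Z^2$, the ratio $T(0,kv)/k$ converges almost surely to a constant as
$k\to\infty$. This is Kingman's theorem \cite{Kingman}; integrability is clear
from \eqref{E:Lip}.

\topic{c}{The ergodic theorem}
Given an event $E$, let $G$ be the set of $z\in\Z^2$ such that the
configuration seen from $z$ lies in $E$. Almost surely, for every bounded
$Q\subset\R^2$ whose boundary has zero area,
\begin{equation}\label{E:ergodic}
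|G\cap RQ|=\bigl(\PP(E)\Leb(Q)+o(1)\bigr)R^2,\qquad R\to\infty .
\end{equation}
For a rectangle with a corner at the origin, this is the multiparameter
pointwise ergodic theorem \cite[Chapter~6]{Krengel}. Inclusion--exclusion gives
all rational rectangles, and approximation from inside and outside gives the
rest. In particular, \eqref{E:ergodic} holds for $G=\C^\infty$, with
$\PP(E)=\theta_p$.

\topic{d}{Contours}
Let $U\subset\Z^2$ be finite and connected in the full lattice. Then $U$ lies
inside a self-avoiding dual circuit, its \emph{contour}, which crosses only
edges with exactly one endpoint in $U$; see \cite[Proposition 11.2]{Grimmett}.
The contour thus costs at most $|\bd U|$, and its convex hull contains $U$.
Exchanging the two lattices, a finite set that is connected in $\Z^2_\star$ has
a contour in $\Z^2$.

\subsection{Proof of Theorem~\ref{T:norm} and Proposition~\ref{P:compare}}
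Parts (1) and (2) are standard in first-passage percolation, but the proofs are
short enough to include. The first is by sprinkling, as in \cite{ACCFR}. The
second uses a familiar device from stochastic homogenization.

\begin{proof}[Proof of Theorem~\ref{T:norm}(1)]
Choose $\kappa>0$ with $p(1-e^{-\kappa})>1/2$, and close each open edge
independently with probability $e^{-\kappa}$. The dual edges of cost zero in
the new configuration form a subcritical percolation. Given $\omega$, a fixed
geodesic between $x,y\in\Z^2_\star$ acquires cost zero with probability
$e^{-\kappa T(x,y)}$. Hence $\E\,e^{-\kappa T(x,y)}\le Ce^{-a\|x-y\|}$ by (a),
and so
\[
Z:=\sum_{x,y\in\Z^2_\star}(2+\|x\|)^{-3}
\exp\bigl\{\tfrac a2\|x-y\|-\kappa T(x,y)\bigr\}
\]
has finite mean. Each term is at most $Z<\infty$. Taking logarithms gives
\eqref{E:lower} on $\Z^2_\star$ with $c:=a/(2\kappa)$. Increasing $M$ extends it
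to $\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:norm}(2)]
By \eqref{E:Lip}, the functions $f_R(x,y):=T(Rx,Ry)/R$ satisfy
\begin{equation}\label{E:equi}
|f_R(x,y)-f_R(x',y')|\le2\|x-x'\|+2\|y-y'\|+4/R .
\end{equation}
With (b), this shows that $f_R(0,v)$ converges almost surely to a constant
$\beta_p(v)$, first for rational $v$ and then for all $v$. The function
$\beta_p$ is Lipschitz and positively homogeneous, it inherits the symmetries
of the lattice, and $\beta_p\ge c\|\cdot\|$ by \eqref{E:lower}.

Fix rational points $x,y$ and $\eps>0$, and put $v:=y-x$. Call $z\in\Z^2$
\emph{good} if
\[
|T(z,z+Rv)-R\beta_p(v)|\le\eps R\qquad\text{for all }R\ge R_0,
\]
where $R_0$ is so large that the origin is good with positive probability. By
\eqref{E:ergodic}, almost surely there is a good point within $\eps R$ of $Rx$
for all large $R$. Then \eqref{E:equi} gives
$|f_R(x,y)-\beta_p(v)|\le5\eps+4/R$. Thus, almost surely,
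$f_R(x,y)\to\beta_p(y-x)$ for all rational $x,y$. By \eqref{E:equi} the
convergence is uniform over $x,y\in\B(1)$, which is \eqref{E:LLN}. The triangle
inequality passes from $T$ to $\beta_p$, so $\beta_p$ is a norm.
\end{proof}

From now on we fix a configuration with a unique infinite cluster that
satisfies \eqref{E:lower}, \eqref{E:LLN}, and \eqref{E:ergodic} for
$G=\C^\infty$. The rest of the paper is deterministic.

\begin{proof}[Proof of Proposition~\ref{P:compare}]
Assume $x\ne y$ and put $\tau:=T(x,y)$. Let $\gamma=(x_0,\dots,x_m)$ be a
right-most path from $x$ to $y$, and let $z_i$ be the center of the unit square
to the right of $(x_{i-1},x_i)$. Going counterclockwise around $x_i$ from $z_i$
to $z_{i+1}$, one crosses exactly the right-boundary edges at $x_i$. After
erasing loops we get $T(z_1,z_m)\le\frb(\gamma)$. Since $T(x,z_1)\le2$ and
$T(z_m,y)\le2$, and since $x$ and $y$ can be exchanged,
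\[
b(x,y)\ge\tau-4\qquad\text{and}\qquad b(y,x)\ge\tau-4 .
\]
It therefore suffices to show that $b(x,y)+b(y,x)\le2\tau$. We do this by
cutting $\C^\infty$ along a geodesic and walking around the slit.

Let $\pi$ be a geodesic from $x^\star$ to $y^\star$, and let $S$ be the set of
the $\tau$ open edges it crosses. Let $H$ be the graph $\C^\infty$ with the
edges of $S$ removed. We claim that $H$ is connected. The ball
$D_k:=\{z\in\Z^2_\star\colon T(x,z)\le k\}$ is finite by \eqref{E:lower}. Let
$E_k$ be the set of edges of $\Z^2$ whose duals have exactly one endpoint in
$D_k$. These edges are open. Every vertex meets an even number of them, so each
lies on a cycle in $E_k$. Along $\pi$, the function $T(x,\cdot)$ increases by
one at each edge of $S$ and is otherwise constant. Hence each $e\in S$ is the
only edge of $S$ in some $E_k$. The rest of a cycle through $e$ in $E_k$ is an
open detour that avoids $S$. This proves the claim.

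The path $\pi$ does not meet $H$, so it lies in a single face $F$ of $H$. The
contour of $D_\tau$ is an open circuit that surrounds $\pi$. It meets every
infinite path from $x$, so it belongs to $H$, and $F$ is bounded. As $H$ is a
connected plane graph, the boundary of $F$ is traced by one closed walk with
$F$ on its right. This walk repeats no oriented edge, and it leaves each vertex
by the first edge of $H$ counterclockwise from the edge of arrival. It visits
$x$ and $y$, because they are corners of the unit squares centered at $x^\star$
and $y^\star$, whose interiors lie in $F$.

Split the walk into a path $\gamma$ from $x$ to $y$ and a path $\gamma'$ from
$y$ to $x$. Their right-boundary edges are not in $H$. So both paths are open
and right-most, and their open right-boundary edges belong to $S$. An oriented
right-boundary edge determines the edge of arrival, namely the first edge of
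$H$ clockwise from it. Hence $\partial^+\gamma$ and $\partial^+\gamma'$ are
disjoint, and $\frb(\gamma)+\frb(\gamma')\le2|S|=2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:norm}(3)]
Applying \eqref{E:ergodic} to finitely many small squares shows that
$\|[nx]-nx\|=o(n)$, uniformly for $x$ in a bounded set. Now use
Proposition~\ref{P:compare} and \eqref{E:LLN}.
\end{proof}

\subsection{Consequences for clusters}
The bound \eqref{E:lower} also supplies the facts about clusters that we
will need.

\begin{lemma}\label{L:cluster}\leavevmode
\begin{enumerate}
\item Every connected $U\subset\B(N)$ satisfies
$|\bd U|\ge c\diam U-M\log(N+3)$.
\item Let $K$ be a convex body with $0$ in its interior, and let $0<s<t$. For
large $R$, any two vertices of $\C^\infty\cap sRK$ are joined by an open path
in $tRK$.
\item Let $0<t<1$. For large $n$,
$\C^\infty\cap\B(tn)\subset\C^n\subset\C^\infty$. Consequently,
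$|\C^n|=(4\theta_p+o(1))n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The contour of $U$ lies in $\B(N+1)$ and has two vertices at distance at
least $\diam U$. Apply \eqref{E:lower} to them.

(2) Let $D$ consist of the centers of the closed unit squares of $\Z^2$ that
meet $sRK$, together with all dual vertices at $T$-distance zero from these.
Then $D$ is connected in $\Z^2_\star$, and by \eqref{E:lower} it lies within
$O(\log R)$ of $sRK$. Every dual edge leaving $D$ has cost one, so the contour
of $D$ is an open circuit. The closed region it bounds contains $sRK$ and, for
large $R$, lies in the convex set $tRK$. From any vertex of
$\C^\infty\cap sRK$, an infinite open path reaches the circuit before it leaves
this region.

(3) We may assume $t^2>1/2$. By (2), one component of the box $\B(n)$ contains
$\C^\infty\cap\B(tn)$, and so has at least $(4\theta_pt^2+o(1))n^2$ vertices.
Any other component that lies in $\C^\infty$ has at most
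$(4\theta_p(1-t^2)+o(1))n^2$ vertices. The remaining components lie in finite
clusters that meet $\B(n)$. By (1), the diameter $d$ of such a cluster obeys
$cd\le M\log(n+d+3)$, so $d=O(\log n)$. The first component is therefore
$\C^n$. Letting $t\uparrow1$ gives its size.
\end{proof}

\section{Comparing Lattice Sets with Convex Sets}\label{S:convex}

\subsection{Key propositions}
For a non-empty compact set $A\subset\R^2$, let $h_A(v):=\max_{x\in A}x\cdot v$
be its support function. Define
\begin{equation}\label{E:per}
\per(A):=\int_{\partial W_p}h_A(\nu)\,\mathrm ds,
\end{equation}
where $\nu$ is the outer unit normal of $W_p$ and $\mathrm ds$ is Euclidean arc
length. This functional is increasing in $A$, homogeneous of degree one and
continuous for $\dH$, and $\per(A)=\per(\conv A)$. Lemma~\ref{L:convex} will
identify it as the $\beta_p$-perimeter of $\conv A$.

\begin{proposition}[Lower bound]\label{P:lower}
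Let $R_n\to\infty$, and let $U_n\subset\C^\infty$ be finite connected sets such
that $U_n/R_n$ converges in $\dH$ to a compact set $A$. Then
\[
\limsup_{n\to\infty}\frac{|U_n|}{R_n^2}\le\theta_p\Leb(A)
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{|\bd U_n|}{R_n}\ge\per(A).
\]
\end{proposition}

\begin{proposition}[Upper bound]\label{P:upper}
Let $0<s<t$. For all large $R$ there is a connected set $U$ with
\[
\C^\infty\cap sR\hW\subset U\subset\C^\infty\cap tR\hW
\qquad\text{and}\qquad|\bd U|\le t\varphi_pR .
\]
\end{proposition}

\subsection{Convex geometry}
Our geometric input is Minkowski's inequality \cite[Theorem~7.2.1]{Schneider}:
for planar convex bodies $K$ and $L$,
\begin{equation}\label{E:Minkowski}
\int_{\partial L}h_K(\nu)\,\mathrm ds\ge2\sqrt{\Leb(K)\Leb(L)},
\end{equation}
with equality if and only if $K=\xi+rL$ for some $\xi\in\R^2$ and $r>0$. The
following consequences are classical. The last is also noted in
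\cite[Lemma~5.1]{BLPR}.

\begin{lemma}\label{L:convex}\leavevmode
\begin{enumerate}
\item Every closed curve $\lambda$ satisfies
$\len_{\beta_p}(\lambda)\ge\per(\lambda)$, with equality if $\lambda$ is the
boundary of a convex body.
\item $\varphi_p=\len_{\beta_p}(\partial\hW)=2\sqrt{\Leb(W_p)}$.
\item If $A$ is compact and $\Leb(A)>0$, then
$\per(A)\ge\varphi_p\sqrt{\Leb(A)}$. Equality implies that $A$ is a translate
of $\sqrt{\Leb(A)}\,\hW$.
\item $\sqrt2\,\hW\subset\B(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\beta_p$ is a norm, $W_p$ is a convex body with $0$ in its interior and
$h_{W_p}=\beta_p$. It has the symmetries of the square.

(1) For a Euclidean unit vector $v$, the integral
$\int_{\partial W_p}|v\cdot\nu|\,\mathrm ds$ is twice the length of the
projection of $W_p$ on the line perpendicular to $v$. By the symmetries, this
length is $2\beta_p(v)$. Thus
$\beta_p(v)=\frac14\int_{\partial W_p}|v\cdot\nu|\,\mathrm ds$ for all $v$. We
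may assume that $\lambda$ is rectifiable, with a Lipschitz parametrization by
$[0,1]$. The periodic function $u\mapsto\lambda(u)\cdot\nu$ travels from its
minimum to its maximum and back, so
\[
\len_{\beta_p}(\lambda)
=\frac14\int_{\partial W_p}\int_0^1|\lambda'(u)\cdot\nu|\,\mathrm du\,\mathrm ds
\ge\frac12\int_{\partial W_p}\bigl(h_\lambda(\nu)+h_\lambda(-\nu)\bigr)\,\mathrm ds
=\per(\lambda).
\]
For a convex curve both trips are monotone, and equality holds.

(2) If a Jordan curve $\lambda$ encloses area one, then $\Leb(\conv\lambda)\ge1$.
So (1) and \eqref{E:Minkowski} give
$\len_{\beta_p}(\lambda)\ge\per(\conv\lambda)\ge2\sqrt{\Leb(W_p)}$. Both
inequalities are equalities for $\lambda=\partial\hW$.

(3) With $K:=\conv A$ we have
$\per(A)=\per(K)\ge\varphi_p\sqrt{\Leb(K)}\ge\varphi_p\sqrt{\Leb(A)}$. If
equality holds, then $K$ is a translate of $\sqrt{\Leb(A)}\,\hW$ and
$\Leb(K\setminus A)=0$. As $A$ is closed and $K$ is a convex body, this forces
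$A=K$.

(4) Let $w:=\beta_p((1,0))$. Then $W_p\subset\B(w)$, and $W_p$ has a point with
first coordinate $w$. By symmetry and convexity it contains $(\pm w,0)$ and
$(0,\pm w)$. Hence $\Leb(W_p)\ge2w^2$.
\end{proof}

\subsection{Proof of the key propositions}
Each proof applies \eqref{E:LLN} to a bounded number of pairs of points.

\begin{proof}[Proof of Proposition~\ref{P:lower}]
Given $\eps>0$, choose a finite union $Q$ of open squares with $A\subset Q$ and
$\Leb(Q)\le\Leb(A)+\eps$. For large $n$ we have $U_n\subset\C^\infty\cap R_nQ$,
so \eqref{E:ergodic} gives the first claim.

For the second, fix a non-empty finite set $F\subset A$. Choose $F_n\subset U_n$
with $|F_n|\le|F|$ and $F_n/R_n\to F$. By Carath\'eodory's theorem, each point
of $F_n$ is a convex combination of three vertices of the contour of $U_n$.
List all these vertices as $z_1,\dots,z_k$ in their order along the contour,
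and put $z_0:=z_k$. Then $k\le3|F|$ and $\|z_j\|=O(R_n)$. The contour costs at
most $|\bd U_n|$, so
\[
|\bd U_n|\ge\sum_{j=1}^kT(z_{j-1},z_j)
\ge\sum_{j=1}^k\beta_p(z_j-z_{j-1})-o(R_n)\ge\per(F_n)-o(R_n).
\]
The middle step is \eqref{E:LLN}. The last is Lemma~\ref{L:convex}(1) for the
closed polygon through the $z_j$, whose convex hull contains $F_n$. Hence
$\liminf|\bd U_n|/R_n\ge\per(F)$. Now let $F\to A$ in $\dH$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:upper}]
Fix $s<s'<r<t$, and let $\lambda$ be the boundary of $r\hW$, run
counterclockwise. Choose $\eps>0$ so that $\lambda+\B(\eps)$ lies in the annulus
$t\hW\setminus s'\hW$. Divide $\lambda$ at points $a_0,\dots,a_m=a_0$ into $m$
arcs of $\beta_p$-length $\ell:=r\varphi_p/m$, with $m$ so large that
$\ell<c\eps$. The arc from $a_{j-1}$ to $a_j$ then lies in the square
$Q_j:=a_j+\B(\eps)$.

Let $\pi_j$ be a geodesic from $(Ra_{j-1})^\star$ to $(Ra_j)^\star$. By
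\eqref{E:LLN}, it costs at most $\ell R+o(R)$. By \eqref{E:lower}, each of its
vertices $z$ satisfies $c\|z-Ra_j\|\le\ell R+o(R)$. So for large $R$ we have
$\pi_j\subset RQ_j$ for all $j$, and the closed dual walk $\pi$ formed by
$\pi_1,\dots,\pi_m$ costs at most $t\varphi_pR$. Linear interpolation between
$\pi_j/R$ and the $j$-th arc stays in $Q_j$, and so deforms $\pi/R$ into
$\lambda$ within the annulus. Thus $\pi$ has winding number one around each
point of $s'R\hW$, and zero around each point outside $tR\hW$.

Let $U$ be the set of vertices reached from $\C^\infty\cap sR\hW$ by open paths
that do not cross $\pi$. The winding number is constant along such paths, so
$U\subset\C^\infty\cap tR\hW$. Every edge of $\bd U$ is crossed by $\pi$, so
$|\bd U|\le t\varphi_pR$. By Lemma~\ref{L:cluster}(2), the vertices of
$\C^\infty\cap sR\hW$ are joined to each other by open paths in $s'R\hW$. These
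paths avoid $\pi$, so $U$ is connected.
\end{proof}

\section{Proof of Main Theorems}\label{S:main}

The formula for $\varphi_p$ is Lemma~\ref{L:convex}(2). For the remaining
claims we treat the two problems together. Let $\Phi_n$ denote either minimum,
and set
\[
R_n:=\sqrt{n/\theta_p}\quad\text{for \eqref{E:profile}},\qquad
R_n:=\sqrt2\,n\quad\text{for \eqref{E:Cheeger}}.
\]
In both cases $R_n\ge\sqrt n$. By Lemma~\ref{L:cluster}(3), for large $n$ every
admissible set lies in $\C^\infty\cap\B(n)$, and the volume constraint reads
$|U|\le V_n$ with $V_n=(\theta_p+o(1))R_n^2$.

No open edge joins two connected components of a set $U$, so both $|U|$ and
$|\bd U|$ are sums over the components. Every component of a minimizer of
\eqref{E:Cheeger} is therefore again a minimizer. In particular, both problems
have connected minimizers.

\begin{proof}[Proof of Theorems~\ref{T:value} and~\ref{T:shape}]
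Let $(U_n)$ be any sequence of connected minimizers.

\STEP{1}{A competitor}
Fix $0<s<t<1$ and take the set $U$ of Proposition~\ref{P:upper} with $R=R_n$. By
\eqref{E:ergodic},
\[
(\theta_ps^2+o(1))R_n^2\le|U|\le(\theta_pt^2+o(1))R_n^2 ,
\]
so $|U|\le V_n$ for large $n$. In the case \eqref{E:profile}, $U$ is connected
and contains $0$. In the case \eqref{E:Cheeger}, Lemmas~\ref{L:convex}(4)
and~\ref{L:cluster}(3) give $U\subset\C^\infty\cap\B(tn)\subset\C^n$. Thus $U$
is admissible, and letting $s,t\uparrow1$ yields
\begin{equation}\label{E:limsup}
\limsup_{n\to\infty}R_n\Phi_n\le\varphi_p/\theta_p .
\end{equation}

\STEP{2}{Compactness}
Put $d_n:=1+\diam U_n$, so that $|U_n|\le d_n^2$. Since $U_n$ is a finite subset
of $\C^\infty$, the bound \eqref{E:limsup} gives
$1\le|\bd U_n|\le C|U_n|/R_n$ for some $C$ and all large $n$. Hence
$d_n^2\ge\sqrt n/C$, and the logarithmic term in Lemma~\ref{L:cluster}(1), with
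$N=n$, is negligible. For large $n$ we get
\[
\frac c2\sqrt{|U_n|}\le\frac c2\,d_n\le|\bd U_n|\le\frac{C|U_n|}{R_n}=O(R_n).
\]
So $|U_n|/R_n^2$ is bounded away from zero, and $d_n=O(R_n)$. It follows that
the sets $U_n/R_n$ lie in a fixed square: for \eqref{E:profile} because
$0\in U_n$, and for \eqref{E:Cheeger} because $U_n\subset\B(n)$. The non-empty
compact subsets of a square form a compact space under $\dH$. Every subsequence
therefore has a further subsequence along which
\[
U_n/R_n\to A\qquad\text{and}\qquad\frac{|U_n|}{\theta_pR_n^2}\to v
\]
for some compact set $A$ and some $v\in(0,1]$.

\STEP{3}{Identifying the limit}
Along such a subsequence,
\begin{equation}\label{E:chain}
\varphi_p\sqrt v\le\varphi_p\sqrt{\Leb(A)}\le\per(A)
\le\liminf\frac{|\bd U_n|}{R_n}\le\limsup\frac{|\bd U_n|}{R_n}\le\varphi_p\,v .
\end{equation}
The first and third inequalities are Proposition~\ref{P:lower}, and the second
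is Lemma~\ref{L:convex}(3). The last is \eqref{E:limsup}, because
$|\bd U_n|=\Phi_n|U_n|$. Since $0<v\le1$, we must have $v=1$ and equality
throughout. Thus $\Leb(A)=1$, and $A$ is a translate of $\hW$ by
Lemma~\ref{L:convex}(3). As the first subsequence was arbitrary, the full
sequence satisfies
\begin{equation}\label{E:final}
R_n\Phi_n\to\frac{\varphi_p}{\theta_p},\qquad
\frac{|U_n|}{\theta_pR_n^2}\to1,\qquad
\inf_{\xi\in\R^2}\dH\bigl(U_n/R_n,\ \xi+\hW\bigr)\to0 .
\end{equation}

\STEP{4}{All minimizers}
The sequence $(U_n)$ was arbitrary, so \eqref{E:final} holds uniformly over
connected minimizers. In particular, for large $n$, each component of a
minimizer of \eqref{E:Cheeger} has more than $V_n/2$ vertices. There is then
only one component, and so \eqref{E:final} covers all minimizers. Substituting
the two values of $R_n$ gives both theorems.
\end{proof}

\begin{thebibliography}{99}

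\bibitem{ACCFR}
M.~Aizenman, J.T.~Chayes, L.~Chayes, J.~Fr\"ohlich and L.~Russo,
On a sharp transition from area law to perimeter law in a system of random
surfaces, \emph{Comm. Math. Phys.} \textbf{92} (1983), 19--69.

\bibitem{ACC}
K.~Alexander, J.T.~Chayes and L.~Chayes,
The Wulff construction and asymptotics of the finite cluster distribution for
two-dimensional Bernoulli percolation,
\emph{Comm. Math. Phys.} \textbf{131} (1990), 1--50.

\bibitem{BLPR}
M.~Biskup, O.~Louidor, E.B.~Procaccia and R.~Rosenthal,
Isoperimetry in two-dimensional percolation,
\emph{Comm. Pure Appl. Math.} \textbf{68} (2015), 1483--1531; arXiv:1211.0745.

\bibitem{BP}
A.~Braides and A.~Piatnitski,
Variational problems with percolation: dilute spin systems at zero temperature,
\emph{J. Stat. Phys.} \textbf{149} (2012), 846--864.

\bibitem{Dembin}
B.~Dembin,
Existence of the anchored isoperimetric profile in supercritical bond
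percolation in dimension two and higher, arXiv:1810.11239.

\bibitem{Garet}
O.~Garet,
Capacitive flows on a 2D random net,
\emph{Ann. Appl. Probab.} \textbf{19} (2009), 641--660.

\bibitem{Gold2}
J.~Gold,
Intrinsic isoperimetry of the giant component of supercritical bond percolation
in dimension two, \emph{Electron. J. Probab.} \textbf{23} (2018), no.~53, 1--41.

\bibitem{Gold3}
J.~Gold,
Isoperimetry in supercritical bond percolation in dimensions three and higher,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{54} (2018), 2092--2158.

\bibitem{Grimmett}
G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, Berlin, 1999.

\bibitem{GK}
G.~Grimmett and H.~Kesten,
First-passage percolation, network flows and electrical resistances,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{66} (1984), 335--366.

\bibitem{Kesten}
H.~Kesten,
The critical probability of bond percolation on the square lattice equals $1/2$,
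\emph{Comm. Math. Phys.} \textbf{74} (1980), 41--59.

\bibitem{Kingman}
J.F.C.~Kingman,
The ergodic theory of subadditive stochastic processes,
\emph{J. Roy. Statist. Soc. Ser. B} \textbf{30} (1968), 499--510.

\bibitem{Krengel}
U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{Schneider}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, Cambridge, 2014.

\bibitem{Yao}
C.-L.~Yao,
Limit of the Wulff crystal when approaching criticality for isoperimetry in 2D
percolation, arXiv:2303.04401.

\end{thebibliography}

\end{document}
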